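# A short elementary proof of the Breton–Nourdin bounds for Hermite variations of fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the total variation bounds of Breton and Nourdin for Hermite variations of fractional Brownian motion with Hurst index $H\ge 1-1/(2q)$. It uses only finite Gaussian vectors and elementary calculus. The main observation is a correlation inequality, proved by convexity, which gives both the rate of $L^2$ convergence and the nondegeneracy needed to pass to total variation. A short complement raises the non-central bound to its $q$-th power.

## 1. Introduction

Fix an integer $q\ge2$. Let $B$ be a fractional Brownian motion with Hurst index $H\in[1-\frac1{2q},1)$, let $H_q$ be the monic Hermite polynomial of degree $q$, and let $N$ denote a standard normal variable. Put

$$X_k=B_{k+1}-B_k,\qquad V_n=\sum_{k=0}^{n-1}H_q(X_k),\qquad \sigma^2=2\,q!\,\big(H(2H-1)\big)^q .$$

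When $H>1-\frac1{2q}$, the variables $n^{q(1-H)-1}V_n$ converge in law. The limit $Z$ is the Hermite random variable of Dobrushin–Major [6] and Taqqu [16]. Throughout, the constants $C$ and those implicit in $O(\cdot)$ depend only on $q$ and $H$.

**Theorem 1** (Breton–Nourdin [2, Theorem 1.2]).

(i) *If $H=1-\frac1{2q}$ and $Z_n=V_n/(\sigma\sqrt{n\log n})$, then for $n\ge2$,*
$$d_{TV}(Z_n,N)\le C/\sqrt{\log n}.$$

(ii) *If $H>1-\frac1{2q}$ and $Z_n=n^{q(1-H)-1}V_n$, then for $n\ge1$,*
$$d_{TV}(Z_n,Z)\le C\,n^{1-\frac1{2q}-H}.$$

### Previous proofs

The known proof of (ii) has two components.

The first is an $L^2$ estimate for copies $S_n$ of $Z_n$, whose convergence was shown in [10]. To obtain its rate, [2] computes three inner products of tensor kernels, expands each asymptotically, and checks that the leading terms cancel.

The second is the Davydov–Martynova inequality $d_{TV}(F,G)\le C_F\|F-G\|_2^{1/q}$ for multiple integrals of order $q$. It is quoted in [2], and its proof is only sketched in [5]. Nourdin and Poly [15] proved it with exponent $1/(2q)$, Davydov [4] with exponent $1/(q+1)$, and Bogachev, Kosov and Zelenov [1] with a logarithmic loss. The exponent $1/q$, which (ii) requires, is proved in full by Zelenov [17] and Kosov [7].

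The proof of (i) in [2] combines the Malliavin–Stein bound of [11], the product formula for multiple integrals, and a fourfold sum split into fifteen parts. Shorter later treatments of such normal approximations keep the first two tools and estimate contraction norms directly [14], [12, Chapter 7]. With exact variance normalization, the rate $1/\log n$ is known for $q=2$ (see [3, §5.3]), and sharp rates are governed by the third and fourth cumulants [13, 9].

### What is new

1. **A correlation inequality.** We show that $\mathbb E[S_nS_m]\ge \mathbb E[S_n^2]$ whenever $n$ divides $m$. The squared $L^2$ error is therefore at most a difference of variances, so no limit kernel or expansion of cross terms is needed. A single variance formula then serves both parts of the theorem.

2. **No general theorem on Gaussian polynomials.** The case $n=1$ of the same inequality says that $S_m$, as a polynomial in $B_1$, has leading coefficient at least $1$. A short one-variable lemma then finishes (ii). We use neither the Davydov–Martynova inequality nor the Carbery–Wright inequality, on which [15, 1, 7] rely.

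3. **A direct treatment of the critical case.** We keep Stein's strategy, but need no Malliavin operators, multiple integrals or contractions. A symmetry reduces the whole variance estimate to one sum. The argument gives $C/\log n$ for every $q$, although we do not claim this rate as new.

The main simplification is in items 1 and 2. Sections 2–4 contain the complete proof of Theorem 1. Section 5, which is not needed for it, uses the same lemmas to improve (ii).

Several ingredients are borrowed. The coupling $S_n$ comes from [10, 2]. Conditioning on all but one Gaussian coordinate is the idea of Davydov and Martynova (see [4, §3.1]). The identity behind (7) appears in [15, 1, 17, 7], and we combine it with the monotonicity argument from van der Corput's lemma. Identity (8) is the finite-dimensional form of the one in [11].

## 2. Second moments

We use the standard description
$$d_{TV}(F,G)=\sup_\phi|\mathbb E\phi(F)-\mathbb E\phi(G)|,$$
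where $\phi$ ranges over continuous functions $\mathbb R\to[0,1]$. From now on $\phi$ is such a function.

Recall that $e^{tx-t^2/2}=\sum_p H_p(x)t^p/p!$. If $\xi_1,\dots,\xi_d$ are jointly Gaussian standard variables with correlations $r_{ij}$, then

$$\mathbb E\prod_i e^{t_i\xi_i-t_i^2/2}=\prod_{i<j}e^{r_{ij}t_it_j}. \tag{1}$$

For $d=2$, comparing coefficients gives $\mathbb E[H_p(\xi_1)H_p(\xi_2)]=p!\,r_{12}^p$.

Put $\theta=2q(1-H)\in(0,1]$, so that the critical case is $\theta=1$. For an interval $I=[s,t]$, let $Y_I=(B_t-B_s)/(t-s)$ be the slope of $B$ over $I$. The covariance
$$K(I,J)=\mathbb E[Y_IY_J]$$
is the average of $H(2H-1)|u-v|^{2H-2}$ over $I\times J$. In particular, it is nonnegative.

Let $\mathcal I_n$ be the division of $[0,1]$ into $n$ equal intervals, and set

$$S_n=n^{\theta/2-1}\sum_{I\in\mathcal I_n}H_q(n^{H-1}Y_I),\qquad v_n=\mathbb E S_n^2 .$$

By self-similarity, $S_n$ has the law of $n^{\theta/2-1}V_n$. Each $n^{H-1}Y_I$ is standard normal, so

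$$\mathbb E[S_nS_m]=\frac{q!}{nm}\sum_{I\in\mathcal I_n}\sum_{J\in\mathcal I_m}K(I,J)^q. \tag{2}$$

**Lemma 2.** *If $n$ divides $m$, then $\mathbb E[S_nS_m]\ge v_n$. Consequently,*
$$\mathbb E(S_m-S_n)^2\le v_m-v_n.$$

*Proof.* For $I,J\in\mathcal I_n$, the number $K(I,J)$ is the mean of the nonnegative numbers $K(I,J')$, where $J'\in\mathcal I_m$ and $J'\subset J$. By convexity, $K(I,J)^q$ is at most the mean of their $q$-th powers. Average over $I,J$ and use (2). ∎

**Lemma 3.** *We have*
$$v_n=\sigma^2\int_{1/n}^1(1-y)\,y^{-\theta}\,dy+O(n^{\theta-1}).$$

*Proof.* Let $\rho(r)=\frac12(|r+1|^{2H}-2|r|^{2H}+|r-1|^{2H})\ge0$ be the correlation function of $(X_k)$. By Taylor's formula,

$$\rho(r)=H(2H-1)\,r^{2H-2}\big(1+O(r^{-2})\big),\qquad r\ge1. \tag{3}$$

Hence

$$n^{1-\theta}v_n=q!\sum_{|r|<n}\Big(1-\frac{|r|}n\Big)\rho(r)^q=\sigma^2\sum_{r=1}^{n}\Big(1-\frac rn\Big)r^{-\theta}+O(1).$$

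By monotonicity, the last sum is within $1$ of $\int_1^n(1-x/n)x^{-\theta}dx$. Substitute $x=ny$. ∎

If $\theta<1$ and $n$ divides $m$, the two lemmas give

$$\|S_m-S_n\|_2\le C\delta_n,\qquad\text{where } \delta_n=n^{(\theta-1)/2}. \tag{4}$$

Comparing $S_n$ and $S_{n'}$ with $S_{nn'}$ shows that $(S_n)$ is Cauchy in $L^2$. So the argument also proves that the limit $Z$ exists.

## 3. The non-central case

**Lemma 4.** *Let $P,Q$ be real polynomials of degree at most $q$ in one variable. Suppose the coefficient of $x^q$ in $P$ is at least $a>0$. Then for every $\tau>0$,*

$$\mathbb P\big(|P'(N)|\le\tau\big)\le C(\tau/a)^{1/(q-1)}, \tag{5}$$

$$\Big|\mathbb E\Big[\big(\phi(P(N))-\phi(Q(N))\big)\mathbf 1_{\{|P'(N)|>\tau\}}\Big]\Big|\le \frac C\tau\,\mathbb E|P(N)-Q(N)|, \tag{6}$$

*where $C$ depends only on $q$.*

*Proof.* Factor $P'$ over $\mathbb C$. If $|P'(x)|\le\tau$, then $x$ is within $(\tau/a)^{1/(q-1)}$ of one of the $q-1$ roots. This proves (5), since the standard normal density $\gamma$ is bounded.

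For (6), put
$$R=P-Q,\qquad g=\big(\phi(P)-\phi(Q)\big)\gamma,\qquad U(x)=\int_{Q(x)}^{P(x)}\phi(y)\,dy .$$
Then $|U|\le|R|$, and differentiating $U$ gives

$$gP'=(U\gamma)'-U\gamma'-\phi(Q)R'\gamma. \tag{7}$$

Thus, for every interval $J$,

$$\Big|\int_J gP'\Big|\le 2\sup_{\mathbb R}|R\gamma|+\int_{\mathbb R}|R\gamma'|+\int_{\mathbb R}|R'|\gamma\le C\,\mathbb E|R(N)|.$$

The last step holds because all norms on the space of polynomials of degree at most $q$ are equivalent.

Cut the set $\{|P'|>\tau\}$ at the zeros of $P''$. This gives at most $3q$ intervals, on each of which $1/P'$ is monotone and $|1/P'|\le1/\tau$. Apply the second mean value theorem to $g=(1/P')\cdot gP'$, taking a limit if the interval is unbounded. The integral of $g$ over each interval is at most $2C\tau^{-1}\mathbb E|R(N)|$ in absolute value. Summing proves (6). ∎

**Proof of Theorem 1(ii).** Let $m$ be a multiple of $n$, and take $N=B_1=Y_{[0,1]}$. Write

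$$Y_I=K([0,1],I)\,N+\widetilde Y_I,\qquad I\in\mathcal I_n\cup\mathcal I_m .$$

The Gaussian vector $\widetilde Y$ is uncorrelated with $N$, hence independent of it. Given $\widetilde Y$, we have $S_n=P(N)$ and $S_m=Q(N)$ for polynomials $P,Q$ of degree at most $q$. By (2) and Lemma 2, the coefficient of $x^q$ in $P$ is

$$\frac1n\sum_{I\in\mathcal I_n}K([0,1],I)^q=\frac{\mathbb E[S_1S_n]}{q!}\ge\frac{v_1}{q!}=1 .$$

Apply Lemma 4 conditionally on $\widetilde Y$, take expectations, and use (4):

$$|\mathbb E\phi(S_n)-\mathbb E\phi(S_m)|\le C\tau^{1/(q-1)}+C\delta_n/\tau .$$

Choose $\tau=\delta_n^{(q-1)/q}$ and let $m\to\infty$ through multiples of $n$. We obtain

$$|\mathbb E\phi(Z_n)-\mathbb E\phi(Z)|\le C\delta_n^{1/q}=C\,n^{1-\frac1{2q}-H}.$$

Take the supremum over $\phi$. ∎

## 4. The critical case

Let $\theta=1$, $n\ge2$ and $s=\sigma\sqrt{n\log n}$, so that $Z_n=V_n/s$. Write $\rho_{ij}=\rho(i-j)$ and $u_i=H_{q-1}(X_i)$. The indices $i,j,k,l$ run over $\{0,\dots,n-1\}$.

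**Step 1: Stein's identity.** The function
$$f(x)=e^{x^2/2}\int_{-\infty}^x\big(\phi(y)-\mathbb E\phi(N)\big)e^{-y^2/2}\,dy$$
solves $f'(x)-xf(x)=\phi(x)-\mathbb E\phi(N)$. The integral over the whole line vanishes, so
$$|f(x)|\le e^{x^2/2}\int_{|x|}^\infty e^{-y^2/2}\,dy\le 1/|x|.$$
It follows that $|f'|\le2$.

Apply Gaussian integration by parts, $\mathbb E[X_iG(X)]=\sum_j\rho_{ij}\,\mathbb E[\partial_jG(X)]$, to $G=u_if(Z_n)$, and sum over $i$. Since $H_q=xH_{q-1}-H_{q-1}'$ and $H_q'=qH_{q-1}$, this gives

$$\mathbb E[Z_nf(Z_n)]=\mathbb E[Tf'(Z_n)],\qquad T=\frac q{s^2}\sum_{i,j}\rho_{ij}u_iu_j . \tag{8}$$

Thus $\mathbb E\phi(Z_n)-\mathbb E\phi(N)=\mathbb E[(1-T)f'(Z_n)]$. By Lemma 3,
$$\mathbb ET=\frac{q!}{s^2}\sum_{i,j}\rho_{ij}^q=\frac{v_n}{\sigma^2\log n}=1+O\Big(\frac1{\log n}\Big).$$
Therefore

$$d_{TV}(Z_n,N)\le\frac C{\log n}+2\sqrt{\operatorname{Var}T}. \tag{9}$$

**Step 2: reduction to one sum.** Given $i,j,k,l$, put
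$$x=\rho_{ij}\rho_{kl},\qquad y=\rho_{ik}\rho_{jl},\qquad z=\rho_{il}\rho_{jk}.$$
Compare the coefficients of $(t_1t_2t_3t_4)^{q-1}$ in (1). On the right, complementary pairs such as $t_1t_2$ and $t_3t_4$ must occur equally often. This gives the classical formula

$$\mathbb E[u_iu_ju_ku_l]=\big((q-1)!\big)^4\sum_{a+b+c=q-1}\frac{x^ay^bz^c}{(a!\,b!\,c!)^2}.$$

The term $a=q-1$ equals $\mathbb E[u_iu_j]\,\mathbb E[u_ku_l]$. Hence $x\operatorname{Cov}(u_iu_j,u_ku_l)$ is a fixed positive combination of monomials of degree $q$, each involving at least two of $x,y,z$.

If $x\ge y\ge z$, every such monomial is at most $x^{q-1}y$. In general, it is therefore at most the sum of the six expressions obtained from $x^{q-1}y$ by permuting $x,y,z$. Relabelling $i,j,k,l$ shows that all six have the same sum over the indices. Consequently,

$$\operatorname{Var}T=\frac{q^2}{s^4}\sum_{i,j,k,l}x\operatorname{Cov}(u_iu_j,u_ku_l)\le \frac{CW}{n^2\log^2n}, \tag{10}$$

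where
$$W=\sum_{i,j,k,l}(\rho_{ij}\rho_{kl})^{q-1}\rho_{ik}\rho_{jl}.$$

**Step 3: $W\le Cn^2$.** Here $2H-2=-1/q$, so (3) gives
$$A_p:=\sum_{|r|<n}\rho(r)^p\le C_p\,n^{1-p/q}\qquad(0<p<q).$$

The four factors in $W$ form a cycle. The arithmetic–geometric mean inequality replaces it by paths, which can be summed one index at a time.

- If $q\ge3$, use $\rho_{ik}\rho_{jl}\le\frac12(\rho_{ik}^2+\rho_{jl}^2)$. This gives $W\le nA_{q-1}^2A_2\le Cn^2$.
- If $q=2$, bound the product of the four factors by the mean of the $4/3$-th powers of the four triple products. This gives $W\le nA_{4/3}^3\le Cn^2$.

By (9) and (10), $d_{TV}(Z_n,N)\le C/\log n$. This proves (i) and completes the proof of Theorem 1. ∎

## 5. Complement: a faster non-central rate

Using Lemma 4 in $2q$ directions instead of one removes the exponent $1/q$.

**Theorem 5.** *In the setting of Theorem 1(ii),*
$$d_{TV}(Z_n,Z)\le C\,n^{q(1-H)-1/2}.$$

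For $q=2$, Zintout [18] improved the Davydov–Martynova rate and applied this to Rosenblatt limits. For general $q$, Moldavskaya [8] recently proved that the norm of the Malliavin derivative of $Z$ has all negative moments, which offers another route to such a bound. We do not know of an earlier statement of Theorem 5 for $q\ge3$. The proof below uses neither result.

*Proof.* Fix disjoint closed intervals $J_1,\dots,J_{2q}\subset[0,1]$ of equal length $\ell>0$. For step functions $f$ we have the spectral formula
$$\operatorname{Var}\int f\,dB=c_H\int_{\mathbb R}|\widehat f(\lambda)|^2|\lambda|^{1-2H}\,d\lambda,\qquad c_H>0 .$$
It holds for indicators of intervals by scaling, and then in general by polarization.

Since $H<1$, we have $\int|\widehat{\mathbf 1_{J_i}}(\lambda)|^2|\lambda|^{2H-1}d\lambda<\infty$. Parseval's identity and the Cauchy–Schwarz inequality therefore give a constant $\eta>0$ such that, for all step functions $f$,
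$$\eta^2\sum_i\Big(\int_{J_i}f\Big)^2\le\operatorname{Var}\int f\,dB .$$

Put $h_i(t)=\eta\,|J_i\cap[0,t]|$. The last inequality says that the kernel $\mathbb E[B_sB_t]-\sum_ih_i(s)h_i(t)$ is positive semidefinite. We may thus realize $B$ as
$$B=\widetilde B+\sum_{i=1}^{2q}N_ih_i,$$
where $\widetilde B$ is a Gaussian process and the $N_i$ are independent standard normal variables, independent of $\widetilde B$.

By enlarging $C$, we may assume that $n$ is so large that no $I\in\mathcal I_n$ meets two of the $J_i$. Given $\widetilde B$, we then have $S_n=\sum_iP_i(N_i)$ for polynomials $P_i$ of degree $q$. By convexity, the leading coefficient of $P_i$ satisfies
$$\frac1n\sum_{I\in\mathcal I_n}\big(n\eta\,|I\cap J_i|\big)^q\ge(\eta\ell)^q .$$

Let $D_i=|P_i'(N_i)|$ and $M_i=\max_{j\ne i}D_j$. Given $\widetilde B$, the $D_i$ are independent and have no atoms. So the events $\{D_i>M_i\}$ partition the probability space up to a null set. Moreover, (5) gives
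$$\mathbb P(M_i\le\tau)\le C\tau^{(2q-1)/(q-1)}.$$
The exponent exceeds $2$, so $\mathbb E M_i^{-2}\le C$.

Let $m$ be a multiple of $n$. For each $i$, condition on $\widetilde B$ and $(N_j)_{j\neq i}$, and apply (6) in the variable $N_i$ with $\tau=M_i$. Summing over $i$, and using Cauchy–Schwarz and (4), we get
$$|\mathbb E\phi(S_n)-\mathbb E\phi(S_m)|\le C\sum_i\mathbb E\big[M_i^{-1}|S_n-S_m|\big]\le C\delta_n .$$
Let $m\to\infty$ and take the supremum over $\phi$. Since $\delta_n=n^{q(1-H)-1/2}$, the theorem follows. ∎
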